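\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
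\newcommand{\sW}{\mathcal{W}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fK}{\mathfrak{K}}

\title[A sharp form of Kucerovsky's theorem]{A sharp form of Kucerovsky's theorem for half-closed chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for a half-closed chain $D$ to represent the interior Kasparov product of two half-closed chains $D_1$ and $D_2$. Kucerovsky's positivity condition is replaced by the requirement that, locally and up to first-order terms, the angle between $D\eta$ and $(D_1 \hot 1)\eta$ stays away from $\pi$. The criterion contains those of Kaad--van Suijlekom and of van den Dungen, and it needs none of their auxiliary hypotheses. Examples show that the bound on the angle and the order of the error term are optimal, and that the domain condition cannot be weakened to the existence of a common core.
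\end{abstract}

\maketitle

\section{Introduction}
In the unbounded picture of Baaj and Julg, a class in KK-theory is described by a selfadjoint operator which plays the part of a first-order elliptic operator on a complete manifold, \cite{BJ}. On a non-complete manifold such an operator is merely symmetric, but it still determines a class, \cite{BDT}. Hilsum's half-closed chains are the abstract version of this situation, \cite{Hil}.

Since the interior Kasparov product, \cite{Kas}, is not given by a formula, one usually computes it by guessing the answer and verifying the guess. For bounded cycles this is done with the connection condition and the positivity condition of Connes and Skandalis, \cite{CS}. Let $D_1$ and $D_2$ be unbounded cycles, let $D$ be a candidate for their product, and write $S := D_1 \hot 1$. In the selfadjoint case, Kucerovsky showed that $D$ represents the product when it is a connection for $D_2$, when $\Dom(D) \subseteq \Dom(S)$ and when
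\[
\inn{S\eta,D\eta} + \inn{D\eta,S\eta} \geq - \kappa \inn{\eta,\eta}
\]
for all $\eta \in \Dom(D)$, \cite[Theorem 13]{Kuc}.

Kaad and van Suijlekom extended this result to half-closed chains and made the inequality local, \cite[Theorem 34]{KS}. They require that the algebra elements used for localizing commute with $S$. For an essential left action this forces $D_1$ to be selfadjoint, see the introduction of \cite{vdD}. The strongest results known to us are those of van den Dungen, \cite{vdD}. He does not need commutation, and he allows the first-order lower bound $-\kappa\inn{\eta,(1+D^*D)^{1/2}\eta}$, which also covers the weakly anticommuting operators of \cite{LM}. In return, the localizing elements must form an almost idempotent approximate unit $\{u_n\}$. Moreover, one of three further assumptions is made: the inequality is imposed on $u_nDu_n$ in place of $D$, or it is strengthened by a positive multiple of $\inn{S\eta,S\eta}$, or the commutators $[D,u_n]$ satisfy a differentiability condition. In all of these results the anticommutator of $S$ and $D$ has to be positive to leading order.

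We show that neither the auxiliary hypotheses nor positivity to leading order is needed. Let $\Lambda$ be any set of homogeneous elements of the dense subalgebra which generates the acting $C^*$-algebra as a closed two-sided ideal. Assume the connection condition, and assume for each $x \in \Lambda$ that $x\Dom(D) \subseteq \Dom(S)$ and that
\[
\begin{split}
\inn{S\eta,D\eta} + \inn{D\eta,S\eta} \geq{} & - \nu_x \|S\eta\|\,\|D\eta\| \\
& - \kappa_x \|\zeta\| \big( \|\zeta\| + \|S\eta\| + \|D\eta\| \big)
\end{split}
\]
for $\eta = x\zeta$ with $\zeta \in \Dom(D)\cap\Dom(S)$, where $\nu_x < 2$. Our main result, Theorem \ref{t:main}, says that $D$ then represents the Kasparov product. No uniformity in $x$ is required, the algebras may be graded, and the left actions need not be essential. The domain inclusion can also be traded for a local selfadjointness condition on $D+S$. As far as we know, the theorem is new already for selfadjoint operators.

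For $\nu_x = 2$ the above inequality is just the Cauchy--Schwarz inequality, and the theorem fails. It also fails for error terms of order $1+\varepsilon$, and it fails if $D$ and $S$ are only assumed to have a common core. Our conclusion is an identity of classes, whereas \cite{KS} also verifies the conditions of Connes and Skandalis for the bounded transforms. This difference cannot be avoided: under our hypotheses the bounded transforms may violate the positivity condition of Connes and Skandalis.

We therefore need a different method of proof. The inequality yields an elliptic estimate for $\alpha S + \beta D$ which is uniform in $\alpha,\beta>0$. After a localization as in \cite{KS}, these sums become selfadjoint, and we glue their resolvents by a partition of unity, an idea which goes back to Higson, see \cite[Section 10.8]{HR} and \cite{vdD}. As $\alpha,\beta \to 0$ the glued resolvents commute asymptotically with the algebra. They connect the regime $\alpha = 0$, which sees the class of $D$, with the regime $\beta \ll \alpha$, which sees the product. The use of such families comes from E-theory, \cite{CH,HK}, from Dumitra\c{s}cu's asymptotic Kasparov modules, \cite{Dum}, and from the description of KK-theory by localization algebras, \cite{DWW}.

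Section \ref{s:half} collects what we need about half-closed chains. In Section \ref{s:asy} we recover a KK-class from an asymptotic resolvent, and in Section \ref{s:loc} we study the localized sums. The main theorem is proved in Section \ref{s:kuce}, and Section \ref{s:sharp} contains the counterexamples.

\section{Half-closed chains}\label{s:half}
Throughout, $A$, $B$ and $C$ are $\sigma$-unital $\mathbb{Z}/2\mathbb{Z}$-graded $C^*$-algebras, and $A$ is separable. Hilbert $C^*$-modules are graded and countably generated. Odd chains are thus included by means of Clifford algebras. We write $\gamma$ for the grading automorphism of an algebra, $\partial$ for the degree and $[\cdot,\cdot]$ for the \emph{graded} commutator. We use without comment that a bounded module map is adjointable when it has a formal adjoint on a dense submodule.

Let $E$ be a $C^*$-correspondence from $A$ to $C$. The left action is suppressed from the notation. An operator $b \in \bL(E)$ is \emph{locally compact} when $ab, ba \in \bK(E)$ for all $a \in A$.

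Let $X$ be an odd, closed, symmetric and regular operator on $E$. We let $\Lip(X)$ be the set of $a \in A$ such that $a$ and $a^*$ map $\Dom(X^*)$ into $\Dom(X)$ and such that $Xa - \gamma(a)X$ extends from $\Dom(X)$ to a bounded operator $d_X(a)$. This operator is adjointable, and by duality
\[
Xa - \gamma(a)X^* = d_X(a) \quad \text{on } \Dom(X^*) \, .
\]
Since $X$ is closed and $d_X(ab) = d_X(a)b + \gamma(a)d_X(b)$, it follows that $\Lip(X)$ is a graded Banach $*$-algebra for the norm $\|a\| + \|d_X(a)\|$.

\begin{defn}[\cite{Hil}]
A \emph{half-closed chain} $(\sA,E,D)$ from $A$ to $C$ consists of a correspondence $E$, an odd, closed, symmetric and regular operator $D$ on $E$ such that $(1+D^*D)^{-1}$ is locally compact, and a graded $*$-subalgebra $\sA \subseteq \Lip(D)$ which is dense in $A$.
\end{defn}

In this situation $(1+DD^*)^{-1}$ is locally compact as well, and the bounded transform $F_D := D(1+D^*D)^{-1/2}$ defines a Kasparov module $(E,F_D)$. See \cite[Theorem 3.2]{Hil}, \cite[Section 2]{KS} and, for graded algebras, \cite[Section 2]{vdD}.

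It is convenient to work with the odd selfadjoint contraction
\[
\chi(X) := \tfrac12 (F_X + F_X^*) \, .
\]
For selfadjoint $X$ this is the function $\chi(x) = x(1+x^2)^{-1/2}$ applied to $X$. In general we have
\begin{equation}\label{eq:double}
\chi(X) = \iota^* \chi(\widetilde X) \iota \, , \qquad
\widetilde X := \begin{pmatrix} 0 & X^* \\ X & 0 \end{pmatrix} , \qquad \iota\zeta := 2^{-1/2}(\zeta,\zeta) \, ,
\end{equation}
where $\widetilde X$ is selfadjoint and regular on $E \oplus E$. The next lemma is the usual estimate of Baaj and Julg.

\begin{lma}\label{l:inter}
Let $X$ and $X'$ be closed, symmetric and regular operators on Hilbert $C^*$-modules $E$ and $E'$, and let $b, L \in \bL(E',E)$. Suppose that $b\Dom(X') \subseteq \Dom(X)$, that $b\Dom(X'^*) \subseteq \Dom(X^*)$ and that $X^*b - bX'^* = L$ on $\Dom(X'^*)$. Then
\[
\| \chi(X) b - b \chi(X') \| \leq \|L\| \, .
\]
If $k \in \bL(E')$ is such that $(1+X'^*X')^{-1}k$ and $(1+X'X'^*)^{-1}k$ are compact, then $(\chi(X)b - b\chi(X'))k$ is compact.
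\end{lma}
\begin{proof}
By Equation \eqref{eq:double} we may pass to $\widetilde X$, $\widetilde{X'}$ and $b \oplus b$, and thus assume that $X$ and $X'$ are selfadjoint. With $\mu = (1+\lambda^2)^{1/2}$ we have $\chi(X)\zeta = \frac1\pi \int_0^\infty \sum_\pm (X \pm i\mu)^{-1}\zeta \, d\lambda$ for $\zeta \in \Dom(X)$, and likewise for $X'$. Hence
\[
\chi(X)b - b\chi(X') = - \frac1\pi \int_0^\infty \sum_\pm (X \pm i\mu)^{-1} L (X' \pm i\mu)^{-1} \, d\lambda \, .
\]
The integrand has norm at most $2\|L\|(1+\lambda^2)^{-1}$, and its product with $k$ is compact.
\end{proof}

\begin{corl}\label{c:scale}
Let $(\sA,E,D)$ be a half-closed chain. Then $\chi(\beta D)$ depends norm-continuously on $\beta>0$, each $\chi(\beta D) - F_D$ is locally compact, and $\lim_{\beta \to 0}\|[\chi(\beta D),a]\| = 0$ for all $a \in A$.
\end{corl}
\begin{proof}
The function $x \mapsto \chi(\beta x) - \chi(x)$ lies in $C_0(\R)$ and depends continuously on $\beta$. Since $(1+\widetilde D^2)^{-1}$ and $F_D - F_D^*$ are locally compact, Equation \eqref{eq:double} gives the first two claims. For homogeneous $a \in \sA$, Lemma \ref{l:inter} with $X = \beta D$ and $X' = (-1)^{\partial a}\beta D$ gives $\|[\chi(\beta D),a]\| \leq \beta\|d_D(a)\|$. The last claim follows by density.
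\end{proof}

For an even selfadjoint element $g \in \Lip(X)$ we define the \emph{localization}
\[
X_g := Xg - \tfrac12 d_X(g) \, , \qquad \Dom(X_g) := \{ \zeta \in E \mid g\zeta \in \Dom(X) \} \, .
\]
According to \cite[Proposition 7]{KS}, the operator $Xg$ is regular on this domain, it has $\Dom(X)$ as a core, and $(Xg)^* = Xg - d_X(g)$. As $d_X(g)^* = -d_X(g)$, we obtain:

\begin{prop}[\cite{KS}]\label{p:KS}
The operator $X_g$ is odd, selfadjoint and regular, with core $\Dom(X)$.
\end{prop}

\section{Asymptotic resolvents}\label{s:asy}
We fix a correspondence $E$ from $A$ to $C$. For bounded functions $b,b' : [1,\infty) \to \bL(E)$ we write $b \simeq b'$ when $\|b(t)-b'(t)\| \to 0$ as $t \to \infty$. A \emph{family} is a bounded norm-continuous function $b : [1,\infty) \to \bL(E)$. It is \emph{asymptotically central} when $[b,a] \simeq 0$ for all $a \in A$.

The asymptotically central families form a graded $C^*$-algebra. We let $\fQ$ be its quotient by the closed ideal of those $b$ for which $ab \simeq 0$ for all $a \in A$. The asymptotically central families with values in $\bK(E)$ form another closed ideal, and we denote its image by $\fK \subseteq \fQ$.

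Fix a norm-continuous even approximate unit $u(t)$, $t \geq 1$, for $A$. It represents $1 \in \fQ$, so $b$ and $ubu$ have the same class. In particular, an asymptotically central family with locally compact values defines an element of $\fK$.

We define $\fK^I \subseteq \fQ^I$ in the same way from bounded norm-continuous functions of $(t,s) \in [1,\infty) \times I$, where $I = [0,1]$ and all limits are uniform in $s$.

\begin{defn}
An \emph{asymptotic resolvent} is an element $R = Q - iP$ of $\fK$ (or of $\fK^I$), where $P$ is even and selfadjoint, $Q$ is odd and selfadjoint, and
\begin{equation}\label{eq:rel}
PQ = QP \, , \qquad P^2 + Q^2 = P \, .
\end{equation}
\emph{Homotopy} is the equivalence relation on asymptotic resolvents in $\fK$ generated by identifying the two ends of an asymptotic resolvent in $\fK^I$.
\end{defn}

These are the relations satisfied by $(X+i)^{-1}$ for an odd, selfadjoint and regular operator $X$. A norm-continuous path of asymptotic resolvents in $\fK$ gives a homotopy, since it lifts to a norm-continuous path of families. For an odd selfadjoint contraction $F \in \fQ$ with $1-F^2 \in \fK$ we have the asymptotic resolvent
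\[
\Res(F) := cF - ic^2 \, , \qquad c := (1-F^2)^{1/2} \, .
\]

\begin{defn}
An asymptotically central family $F$ of odd selfadjoint contractions is \emph{admissible} when $(E,F(1))$ is a Kasparov module and $F(t)-F(1)$ is locally compact for all $t$. We then put $[F] := [E,F(1)] \in KK(A,C)$.
\end{defn}

The following result is close in spirit to \cite{DWW}. We need it for graded algebras and for a prescribed module, so we give a direct proof. We use the following lemma of Skandalis: two Kasparov modules $(E,G)$ and $(E,G')$ are operator homotopic when $a[G,G']a^*$ is positive modulo compact operators for all $a \in A$, \cite[Lemma 11]{Ska}, \cite[Proposition 17.2.7]{Bla}.

\begin{thm}\label{t:asy}
Suppose that $F$ and $F'$ are admissible families and that $\Res(F)$ and $\Res(F')$ are homotopic. Then $[F] = [F']$ in $KK(A,C)$.
\end{thm}
\begin{proof}
Let $V$ be the unilateral shift on $\ell^2(\mathbb{N}_0)$. On the graded Hilbert space $H := \ell^2(\mathbb{N}_0) \oplus \ell^2(\mathbb{N}_0)$, with even basis vectors $\delta_n^+$ and odd basis vectors $\delta_n^-$, put
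\[
J := \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} , \quad
J' := \begin{pmatrix} 0 & -i \\ i & 0 \end{pmatrix} , \quad
J_V := \begin{pmatrix} 0 & V \\ V^* & 0 \end{pmatrix} ,
\]
and let $W := (2-V-V^*)^{1/2}$ act on both summands. Then $0 \leq W \leq 2$ and
\[
[J,J_V] = 2-W^2 \, , \qquad [W,J] = 0 \, , \qquad 1-J_V^2 , \ [W,J_V] \in \bK(H) \, .
\]
Let $\sD \subseteq \bL(E \hot H)$ be the $C^*$-algebra of operators whose graded commutators with $A$ are compact, and let $\sD_0 \subseteq \sD$ be the ideal of locally compact operators. Operators on $H$ are regarded as elements of $\sD$.

\emph{Step 1: a Kasparov module.} Let $Q-iP$ be an asymptotic resolvent. Represent $P$ and $Q$ by selfadjoint families of the right parity with locally compact values. By uniform continuity on compact sets, there is a sequence $1 = t_0 < t_1 < \ldots$ tending to infinity such that $\|b(t_{n+1}) - b(t_n)\| \to 0$ for $b = P,Q$. We also write $P$ for the diagonal operator on $E \hot H$ which acts as $P(t_n) \hot 1$ on $E \hot \mathrm{span}\{\delta_n^+,\delta_n^-\}$, and similarly for other families.

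A diagonal operator is compact when its entries are compact and tend to zero. Hence $P,Q \in \sD$. For the same reason, in $\sD/\sD_0$ the elements $P$ and $Q$ satisfy Equation \eqref{eq:rel} and commute with $V$ and $V^*$. They therefore graded commute with $J$, $J_V$ and $W$. They also annihilate $\bK(H)$ in this quotient, because their entries are locally compact. Define
\[
G := P J_V + (1-P) J + Q W \, .
\]
In $\sD/\sD_0$ this odd element is selfadjoint, and
\[
G^2 = P^2 + (1-P)^2 + P(1-P)(2-W^2) + Q^2W^2 = 1 \, .
\]
So $(E \hot H, G)$ is a Kasparov module. For a fixed sequence $\{t_n\}$, another choice of representatives changes $G$ by an element of $\sD_0$.

Applied to an asymptotic resolvent in $\fK^I$ and the module $C(I,E)$, the same construction gives a homotopy of Kasparov modules. Only finitely many homotopies are needed to join $\Res(F)$ and $\Res(F')$. We choose one sequence $\{t_n\}$ which works for all of them, and also for $b = F,F'$. Then the Kasparov modules built from $\Res(F)$ and $\Res(F')$ have the same class. By symmetry it remains to show that the first of them has class $[F]$.

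\emph{Step 2: its class.} We now have $G = c^2J_V + F^2J + cFW$. By admissibility, the diagonal operator $F$ lies in $\sD$ and commutes with $V$ modulo $\sD_0$, and $c$ has locally compact entries. Put $G' := F + cJ_V$. In $\sD/\sD_0$ this is an odd selfadjoint unitary, and
\[
[G,G'] = 2c^3 + cF^2 (2 - W^2 + 2W) \geq 0 \, .
\]
Hence $G$ and $G'$ define the same class.

On $E \hot \delta_{n+1}^+$ we replace the entries $F(t_{n+1})$ and $c(t_{n+1})$ by $F(t_n)$ and $c(t_n)$. This changes $G'$ by an element of $\sD_0$. Since $J_V\delta_0^+ = 0$ and $J_V$ exchanges $\delta_{n+1}^+$ and $\delta_n^-$, the result is the direct sum of $(E,F(1))$ and
\[
\bigoplus_{n \geq 0} \big( E \hot (\C \oplus \C) ,\ F(t_n) \hot 1 + c(t_n) \hot J \big) \, .
\]
The operator of the latter module anticommutes with $\bigoplus_n 1 \hot J'$, which defines a degenerate Kasparov module. Its class is therefore zero.
\end{proof}

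\section{Localization of sums}\label{s:loc}
In this section $(\sA,E,D)$ is a half-closed chain from $A$ to $C$, and $S$ is an odd, closed, symmetric and regular operator on $E$ with $\sA \subseteq \Lip(S)$. We put
\[
\sW := \Dom(D) \cap \Dom(S) \, .
\]

\begin{defn}\label{d:dom}
A \emph{generating subset} is a set $\Lambda \subseteq \sA$ of homogeneous elements which generates $A$ as a closed two-sided ideal. The \emph{domain condition} holds when at least one of the following is true:
\begin{itemize}
\item[(D1)] $x\Dom(D) \subseteq \Dom(S)$ for all $x \in \Lambda$.
\item[(D2)] $\sW$ is dense, the closure $\Sigma$ of $D+S : \sW \to E$ is regular, and $a\Dom(\Sigma^*) \subseteq \Dom(\Sigma)$ for all $a \in \sA$.
\end{itemize}
\end{defn}

Condition (D2) holds in particular when $D+S$ is essentially selfadjoint and regular on $\sW$. It implies that $\sA \subseteq \Lip(\Sigma)$.

\begin{defn}\label{d:angle}
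The \emph{local angle condition} holds when for each $x \in \Lambda$ there are constants $\nu_x \in [0,2)$ and $\kappa_x \geq 0$ such that
\begin{equation}\label{eq:angle}
\begin{split}
\inn{S\eta,D\eta} + \inn{D\eta,S\eta} \geq{} & - \nu_x \|S\eta\|\,\|D\eta\| \\
& - \kappa_x \|\zeta\| \big( \|\zeta\| + \|S\eta\| + \|D\eta\| \big)
\end{split}
\end{equation}
in the unitalization of $C$, for all $\zeta \in \sW$ and $\eta := x\zeta$.
\end{defn}

For the rest of this section we assume that both conditions hold for a generating subset $\Lambda$.

\subsection{The elliptic estimate}
Let $\sL$ be the Banach $*$-algebra $\Lip(D) \cap \Lip(S)$ in case (D1), and $\Lip(D) \cap \Lip(S) \cap \Lip(\Sigma)$ in case (D2). It contains $\sA$ and preserves $\sW$. Choose homogeneous elements $a_n \in \sA$ with dense span in $A$, and numbers $\varepsilon_n>0$ such that $h := \sum_n \varepsilon_n a_n^*a_n$ converges in $\sL$. Then $h$ is even and strictly positive in $A$.

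A \emph{cut-off} is an element $\psi(h)$ with $\psi \in C_c^\infty((0,\infty))$ and $0 \leq \psi \leq 1$. Cut-offs belong to $\sL$. Indeed, by Duhamel's formula the norm of $e^{irh}-1$ in $\sL$ is at most a constant times $|r|$, so the Fourier integral $\psi(h) = \int \widehat\psi(r)(e^{irh}-1)\,dr$ converges in $\sL$. For two cut-offs we write $f \prec g$ when $gf = f$. For every $f$ there is such a $g$, and the cut-offs contain an approximate unit for $A$.

The next lemma transfers our hypotheses from $\Lambda$ to the cut-offs. It is the reason why nothing more has to be assumed about $\Lambda$.

\begin{lma}\label{l:ideal}
For every cut-off $b$ there is a constant $M$ such that
\begin{equation}\label{eq:interior}
\alpha\|Sb\zeta\| + \beta\|Db\zeta\| \leq M \big( \|(\alpha S + \beta D)\zeta\| + (\alpha+\beta)\|\zeta\| \big)
\end{equation}
for all $\zeta \in \sW$ and $\alpha,\beta>0$. In case (D1) we also have $b\Dom(D) \subseteq \Dom(S)$.
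\end{lma}
\begin{proof}
Let $\sI$ be the subspace of all $b \in \sL$ which have the stated properties. For $a \in \sL$, $\zeta \in \sW$ and $\alpha,\beta \geq 0$ we have
\begin{equation}\label{eq:move}
(\alpha S + \beta D)a\zeta = \gamma(a)(\alpha S + \beta D)\zeta + \big(\alpha d_S(a) + \beta d_D(a)\big)\zeta \, .
\end{equation}
Since $\sL$ preserves $\Dom(D)$ and $\Dom(S)$, this shows that $\sI$ is a two-sided ideal in $\sL$.

We claim that $\Lambda \subseteq \sI$. For $x \in \Lambda$ and $\zeta \in \sW$, put $p := \alpha Sx\zeta$, $q := \beta Dx\zeta$, $r := p+q$ and $\delta := (\alpha+\beta)\|\zeta\|$. Multiplying \eqref{eq:angle} by $\alpha\beta$ we get
\[
\begin{split}
2\inn{q,q} & = 2\re\inn{r,q} - 2\re\inn{p,q} \\
& \leq 2\|r\|\,\|q\| + \nu_x\|p\|\,\|q\| + \kappa_x\delta\big(\delta + \|p\| + \|q\|\big) \, .
\end{split}
\]
Take norms and insert $\|p\| \leq \|q\| + \|r\|$. This gives
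\[
(2-\nu_x)\|q\|^2 \leq \big(4\|r\| + 2\kappa_x\delta\big)\|q\| + \kappa_x\delta\big(\delta + \|r\|\big) \, .
\]
As $\nu_x<2$, we conclude that $\|q\|$, and hence $\|p\|$, is at most a constant times $\|r\|+\delta$. Estimating $r$ by Equation \eqref{eq:move} proves the claim.

It follows that $\sI$ is norm-dense in $A$. We finish with the argument familiar from the Pedersen ideal. Let $b \prec g$ be cut-offs, and choose $y \in \sI$ such that $z := g-y$ has $\|z\|<1$. Each of our derivations $d$ satisfies $\|d(z^n)\| \leq n\|z\|^{n-1}\|d(z)\|$, so $\sum_{n \geq 1}z^n$ converges in $\sL$. Since $(1-z)b = yb$, we obtain $b = (1-z)^{-1}yb \in \sI$.
\end{proof}

For a cut-off $g$ we put $\sW_g := \Dom(D_g) \cap \Dom(S_g) = \{\zeta \mid g\zeta \in \sW\}$.

\begin{prop}\label{p:sum}
Let $g$ be a cut-off. For all $\alpha,\beta>0$ the operator $\alpha S_g + \beta D_g$ is selfadjoint and regular on $\sW_g$. Moreover, there is a constant $M$ such that
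\begin{equation}\label{eq:elliptic}
\alpha\|S_g\zeta\| + \beta\|D_g\zeta\| \leq M\big( \|(\alpha S_g + \beta D_g)\zeta\| + (\alpha+\beta)\|\zeta\| \big)
\end{equation}
for all $\zeta \in \sW_g$ and $\alpha,\beta>0$.
\end{prop}
\begin{proof}
Choose a cut-off $b$ with $g \prec b$ and apply \eqref{eq:interior} to the vector $g\zeta = bg\zeta$. Since $Sg - S_g$ and $Dg - D_g$ are bounded, this gives \eqref{eq:elliptic}.

Let $\Omega$ be the set of $\tau>0$ for which $D_g + \tau S_g$ is selfadjoint and regular on $\sW_g$. By the Kato--Rellich theorem, \cite[Theorem 4.5]{KL}, a selfadjoint and regular operator remains so, on the same domain, under a symmetric perturbation of relative bound less than one. By \eqref{eq:elliptic}, the relative bound of $S_g$ with respect to $D_g + \tau S_g$ is at most $M/\tau$. So if $\tau \in \Omega$, then $\Omega$ contains all $\tau'>0$ with $|\tau'-\tau| < \tau/M$. Hence $\Omega$ is open and closed in $(0,\infty)$, and it suffices to show that it is not empty.

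In case (D1), Lemma \ref{l:ideal} and the identity $g = bg$ give $\sW_g = \Dom(D_g)$. By the closed graph theorem $S_g$ is relatively bounded with respect to $D_g$, so $\Omega$ contains all small $\tau$.

In case (D2), the operator $\Sigma_g$ is selfadjoint and regular with core $\Dom(\Sigma)$ by Proposition \ref{p:KS}. It equals $g\Sigma + \frac12 d_\Sigma(g)$ on this core, so $\sW$ is a core too. The symmetric operator $D_g+S_g$ is closed on $\sW_g$ by \eqref{eq:elliptic}, and it agrees with $\Sigma_g$ on $\sW$. It therefore equals $\Sigma_g$, and $1 \in \Omega$.
\end{proof}

\subsection{The local resolvents}
For a cut-off $g$ and $(\alpha,\beta) \in [0,1] \times (0,1]$ we put
\[
R_g = R_g(\alpha,\beta) := (\alpha S_g + \beta D_g + i)^{-1} \, .
\]
For $\alpha = 0$ this means $(\beta D_g+i)^{-1}$.

\begin{lma}\label{l:res}
Let $g$ and $g'$ be cut-offs.
\begin{enumerate}
\item There is a constant $M_g$ such that $\|\alpha S_gR_g\| + \|\beta D_gR_g\| \leq M_g$ whenever $\alpha>0$, and likewise with $R_g^*$ in place of $R_g$.
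\item If $f \prec g$, then $(\alpha,\beta) \mapsto R_g(\alpha,\beta)f$ is a norm-continuous map from $[0,1] \times (0,1]$ to $\bK(E)$.
\item If $b \in \sL$ is homogeneous and $gb = b = bg'$, then the norm of $R_gb - b\,\gamma^{\partial b}(R_{g'})$ is at most a constant times $\alpha+\beta$.
\end{enumerate}
\end{lma}
\begin{proof}
Statement (1) is immediate from \eqref{eq:elliptic}.

(2) The operator $gR_g^*$ maps $E$ into $\Dom(D)$. So $(1+D^*D)^{1/2}gR_g^*$ is bounded by the closed graph theorem, and it is adjointable. Multiplying on the left by the compact operator $f(1+D^*D)^{-1/2}$ shows that $fR_g^*$, and hence $R_gf$, is compact.

Continuity at points with $\alpha>0$ follows from (1) and the resolvent identity. To treat the remaining points, let $\alpha>0$ and put $N_{\alpha,\beta} := (\alpha S_gR_g(\alpha,\beta)^*)^*$. For $\xi \in E$ and $\eta := R_g(\alpha,\beta)^*\xi$ we have $\xi = \alpha S_g\eta + (\beta D_g-i)\eta$. Pairing this identity with vectors of the form $R_g(0,\beta)\zeta$ yields
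\[
R_g(0,\beta) - R_g(\alpha,\beta) = N_{\alpha,\beta}R_g(0,\beta) \, .
\]
Now $\|N_{\alpha,\beta}\| \leq M_g$, and $\|N_{\alpha,\beta}\zeta\| \leq \alpha\|S_g\zeta\|$ for $\zeta \in \Dom(S_g)$. Hence for each compact operator $k$ we have $\|N_{\alpha,\beta}k\| \to 0$ as $\alpha \to 0$, uniformly in $\beta$. Since $R_g(0,\beta)f$ is compact and norm-continuous in $\beta$, continuity at $\alpha=0$ follows.

(3) For $X \in \{D,S\}$, the element $b = bg'$ maps $\Dom(X_{g'})$ into $\Dom(X)$, and on $\Dom(X_{g'})$ we have
\begin{equation}\label{eq:shift}
Xb - \gamma(b)X_{g'} = d_X(b)g' + \tfrac12\gamma(b)d_X(g') \, .
\end{equation}
Moreover, $X_gb = Xb - \frac12d_X(g)b$. Therefore the norm of
\[
(\alpha S_g + \beta D_g)b - (-1)^{\partial b}\,b\,(\alpha S_{g'} + \beta D_{g'})
\]
is at most a constant times $\alpha+\beta$. Now multiply by $R_g$ on the left and by $\gamma^{\partial b}(R_{g'}) = \big((-1)^{\partial b}(\alpha S_{g'}+\beta D_{g'})+i\big)^{-1}$ on the right.
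\end{proof}

\section{Kucerovsky's theorem}\label{s:kuce}
Let $(\sA,E_1,D_1)$, $(\sB,E_2,D_2)$ and $(\sA,E,D)$ be half-closed chains from $A$ to $B$, from $B$ to $C$ and from $A$ to $C$, where $E = E_1 \hot_B E_2$ as a correspondence. We put
\[
S := D_1 \hot 1 \, .
\]
This operator is symmetric and regular, with $S^* = D_1^* \hot 1$ and $F_S = F_{D_1} \hot 1$, see \cite[Chapter 9]{Lan}. The algebraic tensor products of $\Dom(D_1)$ and of $\Dom(D_1^*)$ with $E_2$ are cores for $S$ and $S^*$. It follows that $\sA \subseteq \Lip(S)$, so we are in the setting of Section \ref{s:loc}. For $\xi \in E_1$ we let $T_\xi \in \bL(E_2,E)$ be the operator $\zeta \mapsto \xi \hot \zeta$.

\begin{defn}\label{d:conn}
The \emph{connection condition} holds when there is a graded subspace $\sE_1 \subseteq E_1$, whose closure contains $A \cdot E_1$, such that for every homogeneous $\xi \in \sE_1$ we have
\[
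T_\xi\Dom(D_2) \subseteq \Dom(D) \, , \qquad T_\xi^*\Dom(D) \subseteq \Dom(D_2) \, ,
\]
and $DT_\xi - (-1)^{\partial\xi}T_\xi D_2$ extends to a bounded operator $L_\xi$.
\end{defn}

\begin{thm}\label{t:main}
Suppose that the connection condition holds, and that the domain condition and the local angle condition (Definitions \ref{d:dom} and \ref{d:angle}) hold for some generating subset $\Lambda \subseteq \sA$. Then
\[
[E,F_D] = [E_1,F_{D_1}] \hot_B [E_2,F_{D_2}] \quad \text{in } KK(A,C) \, .
\]
\end{thm}
\begin{proof}
Below we construct admissible families $F_2$ and $F_\sharp$ on $E$ whose classes are the left and the right hand side, respectively. Propositions \ref{p:glue}, \ref{p:end} and \ref{p:product} show that $\Res(F_2)$ is homotopic to $\Res(F_\sharp)$. The result then follows from Theorem \ref{t:asy}.
\end{proof}

\begin{rem}\label{r:compare}
The hypotheses of the criteria discussed in the introduction imply ours, with (D1) and with $\nu_x = 0$. Their connection conditions imply Definition \ref{d:conn}, see \cite[Lemma 31]{KS}. For Kucerovsky's theorem, in the form stated there, let $\Lambda$ consist of all homogeneous elements of $\sA$.

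For \cite[Theorem 34]{KS}, let $\Lambda$ consist of the elements $x^*x$ with $x$ in the localizing subset, and apply the inequality of \cite[Definition 29]{KS} to $x\zeta$. The hypothesis $[S,x]=0$ is not used.

For the local and the strong local positivity conditions of \cite{vdD}, take $\Lambda = \{u_n\}$ and use that $\inn{\eta,(1+D^*D)^{1/2}\eta} \leq \|\eta\|(\|\eta\|+\|D\eta\|)$. The remaining variant in \cite{vdD} assumes that
\[
2\re\inn{u_nS\psi,Du_n\psi} \geq -c_n\inn{\psi,(1+(u_nDu_n)^2)^{1/2}\psi}
\]
for the vectors $\psi \in \Dom(Du_n)$ in the image of $u_n$. Here we take $\Lambda = \{u_n^2\}$ and $\psi = u_n\zeta$. The commutator of $S$ and $u_n$ contributes at most a constant times $\|\zeta\|\,\|D\eta\|$, which \eqref{eq:angle} permits.
\end{rem}

The hypotheses of Theorem \ref{t:main} are in force for the rest of this section.

\subsection{The connection condition}
Let $E_1'$ be the closure of $A \cdot E_1$, and let $\sJ \subseteq \bL(E)$ be the closed span of the operators $T_\xi T_{\xi'}^*$ with $\xi,\xi' \in E_1'$. If $b \in \bL(E_1)$ is locally compact, then $a(b \hot 1)a' \in \sJ$ for all $a,a' \in A$.

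We call an odd selfadjoint operator $F \in \bL(E)$ a \emph{connection} when $FT_\xi - (-1)^{\partial\xi}T_\xi\chi(D_2)$ is compact for all homogeneous $\xi \in E_1'$. For two connections $F$ and $F'$ it is immediate that
\begin{equation}\label{eq:conn}
[F,k] \, , \ k(F-F') \in \bK(E) \qquad \text{for all } k \in \sJ \, .
\end{equation}
The first half of the next lemma is essentially \cite[Proposition 14]{Kuc}, see also \cite[Proposition 35]{KS}.

\begin{lma}\label{l:conn}
For each $\beta>0$ the operator $\chi(\beta D)$ is a connection. Moreover, $\lim_{\beta \to 0}\|[\chi(\beta D),k]\| = 0$ for all $k \in \sJ$.
\end{lma}
\begin{proof}
Put $\Delta_\xi := \chi(\beta D)T_\xi - (-1)^{\partial\xi}T_\xi\chi(\beta D_2)$, and let first $\xi \in \sE_1$ be homogeneous. Then $L_\xi$ is adjointable, and $L_\xi^* = T_\xi^*D - (-1)^{\partial\xi}D_2T_\xi^*$ on $\Dom(D)$. By duality, $T_\xi$ maps $\Dom(D_2^*)$ into $\Dom(D^*)$, and $D^*T_\xi - (-1)^{\partial\xi}T_\xi D_2^* = L_\xi$ on $\Dom(D_2^*)$. Lemma \ref{l:inter} shows that $\|\Delta_\xi\| \to 0$ as $\beta \to 0$, and that $\Delta_\xi b$ is compact for all $b \in B$. Both statements extend by density to homogeneous $\xi \in E_1'$. The former proves the limit for $k = T_\xi T_{\xi'}^*$, and thus for all $k \in \sJ$.

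For even $b \in B$ the operator
\[
\chi(\beta D)T_{\xi b} - (-1)^{\partial\xi}T_{\xi b}\chi(D_2) = \Delta_\xi b + (-1)^{\partial\xi}T_\xi\big(\chi(\beta D_2)b - b\chi(D_2)\big)
\]
is compact by Corollary \ref{c:scale}. Letting $b$ run through an approximate unit, we see that $\chi(\beta D)$ is a connection.
\end{proof}

For a continuous function $\beta : [1,\infty) \to (0,1]$ tending to zero, we put
\[
\begin{gathered}
F_1(t) := \chi(S/t) = \chi(D_1/t) \hot 1 \, , \qquad F_2(t) := \chi(\beta(t)D) \, , \\
c_j := (1-F_j^2)^{1/2} \, , \qquad P_j := c_j^2 \, , \qquad Q_j := c_jF_j \qquad (j=1,2) \, .
\end{gathered}
\]
By Corollary \ref{c:scale} these families are asymptotically central, and $F_2$ is admissible with $[F_2] = [E,F_D]$. With $u$ as in Section \ref{s:asy}, the families $uc_1u$, $uP_1u$ and $uQ_1u$ take values in $\sJ$.

We now fix $\beta$. The values of $uP_1u$ and $uQ_1u$ on $[m,m+1]$ form a compact subset of $\sJ$. By Lemma \ref{l:conn} there is a $\beta_m \in (0,1/m]$ such that $\|[\chi(\beta' D),k]\| \leq 1/m$ for all $k$ in this set and all $\beta' \leq \beta_m$. We choose $\beta$ with $\beta(t) \leq \beta_m$ on $[m,m+1]$ for all $m \geq 1$. Then
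\begin{equation}\label{eq:commute}
[F_2,P_1] = [F_2,Q_1] = 0 \quad \text{in } \fQ \, .
\end{equation}

\subsection{Gluing the local resolvents}
Choose a locally finite smooth partition of unity $\sum_{n \geq 1}\psi_n^2 = 1$ on $(0,\infty)$, with $\psi_n \geq 0$ compactly supported. Put $\rho_n := \psi_n(h)$, and choose cut-offs $g_n$ with $\rho_n \prec g_n$. Let $\theta_n(t) := \min\{1,\max\{0,t-n\}\}$. From now on we regard each $R_g$ as the function $(t,s) \mapsto R_g(s/t,\beta(t))$ on $[1,\infty) \times I$, and we define
\[
R(t,s) := \sum_{n \geq 1}\theta_n(t)\,\rho_n\,R_{g_n}(s/t,\beta(t))\,\rho_n \, .
\]
The sum is finite for bounded $t$, so $R$ is norm-continuous with compact values by Lemma \ref{l:res}(2). Since $\sum_n\theta_n(t)\rho_n^2 \leq 1$, we have $\|R(t,s)\| \leq 1$.

For a cut-off $f$ and bounded operator-valued functions $b$ and $b'$ we write
\[
b \equiv_f b' \quad \text{when} \quad fb \simeq bf \simeq fb' \simeq b'f \, .
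\]
This relation is compatible with sums, products and adjoints. By polynomial approximation it is also compatible with the continuous functional calculus of selfadjoint elements.

\begin{prop}\label{p:glue}
We have $R \equiv_f R_g$, uniformly in $s$, whenever $f \prec g$. The function $R$ defines an asymptotic resolvent in $\fK^I$, and $R(\cdot,0) = \Res(F_2)$ in $\fK$.
\end{prop}
\begin{proof}
Only finitely many of the elements $\rho_nf$ are non-zero. By Lemma \ref{l:res}(3) we have $R_{g_n}\rho_nf \simeq \rho_nfR_g$, and hence $Rf \simeq \sum_n\rho_n^2fR_g = fR_g$. In the same way $fR \simeq R_gf$ and $R_gf \simeq fR_g$. This proves the first claim.

Let $b = f_0af_0$, where $a \in \sA$ is homogeneous and $f_0$ is a cut-off. Choose cut-offs $f_0 \prec f \prec g$. Since $b = fb = bf$, the first claim and Lemma \ref{l:res}(3) give
\[
Rb \simeq R_gb \simeq b\,\gamma^{\partial b}(R_g) \simeq b\,\gamma^{\partial b}(R) \, ,
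\]
that is, $[R,b] \simeq 0$. Such elements $b$ span a dense subspace of $A$, so $R$ is asymptotically central.

The real part of $R$ is odd and its imaginary part is even. The relations \eqref{eq:rel} hold exactly for every $R_g$. They therefore hold asymptotically for $R$ after multiplication by any cut-off, which means that they hold in $\fQ^I$.

Finally, let $f \prec g$. By Equation \eqref{eq:shift}, the operators $Sf - fS_g$ and $Df - fD_g$ are bounded. Lemma \ref{l:inter} then gives $F_1f \simeq f\chi(S_g/t)$ and $F_2f \simeq f\chi(\beta(t)D_g)$. Taking adjoints, and using that $F_1$ and $F_2$ are asymptotically central, we get
\begin{equation}\label{eq:local}
F_1 \equiv_f \chi(S_g/t) \, , \qquad F_2 \equiv_f \chi(\beta(t)D_g) \, .
\end{equation}
In particular $Q_2 - iP_2 \equiv_f (\beta(t)D_g+i)^{-1} \equiv_f R(\cdot,0)$. As $f$ is arbitrary, this proves the last claim.
\end{proof}

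We next identify the other end of this homotopy. Let $\sS := C_0(\R)$, graded by even and odd functions. We have graded $*$-homomorphisms
\[
\Phi_j : \sS \to \fQ \, , \qquad \Phi_j(\varphi) := (\varphi \circ \chi^{-1})(F_j) \qquad (j = 1,2) \, ,
\]
where $\varphi \circ \chi^{-1}$ is extended by zero at $\pm1$. The image of $\Phi_j$ is generated by $P_j$ and $Q_j$, which correspond to $(1+x^2)^{-1}$ and $x(1+x^2)^{-1}$. By Equation \eqref{eq:commute} the two images graded commute, and the image of $\Phi_2$ lies in $\fK$. Since $\sS$ is nuclear, we obtain a graded $*$-homomorphism
\[
\Psi : \sS \hot \sS \to \fK \, , \qquad \Psi(\varphi \hot \varphi') = \Phi_1(\varphi)\Phi_2(\varphi') \, .
\]
Let $\sigma_1,\sigma_2 \in M_2(\C)$ be anticommuting odd selfadjoint unitaries. We regard $\sS \hot \sS$ as a subalgebra of $C_0(\R^2,M_2(\C))$ by identifying $\varphi \hot \varphi'$ with the function $\varphi(x\sigma_1)\varphi'(y\sigma_2)$. This subalgebra contains $m$, $mx\sigma_1$ and $my\sigma_2$ whenever $m \in C_c(\R^2)$ is even in each variable. For $r \in [0,1]$ put
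\[
Z_r := (1+y^2)^{r/2}x\sigma_1 + y\sigma_2 \, .
\]
Then $Z_r^2 = (1+y^2)^rx^2 + y^2 \geq x^2+y^2$, so $r \mapsto (Z_r+i)^{-1}$ is a norm-continuous path in $\sS \hot \sS$. Its image
\[
R^r := \Psi\big((Z_r+i)^{-1}\big)
\]
is a norm-continuous path of asymptotic resolvents.

\begin{prop}\label{p:end}
We have $R(\cdot,1) = R^0$ in $\fK$.
\end{prop}
\begin{proof}
In this proof $s=1$. For a cut-off $f$, the formula $\|b\|_f := \limsup_{t \to \infty}\|fb(t)\|$ defines a seminorm on $\fQ$. These seminorms are dominated by the norm, and together they separate points. Given $f$, choose $g$ with $f \prec g$ and write $X := S_g/t$ and $Y := \beta(t)D_g$. Then $(X+Y+i)R_g = 1$, and $XR_g$ and $YR_g$ are bounded uniformly in $t$ by Lemma \ref{l:res}(1). By \eqref{eq:local} we have $\Phi_1(\varphi) \equiv_f \varphi(X)$ and $\Phi_2(\varphi) \equiv_f \varphi(Y)$ for all $\varphi \in \sS$.

Consider the elements $w := (1+x^2)^{-1}(1+y^2)^{-1}$ and $w' := w(Z_0+i)$ of $\sS \hot \sS$. Their images are $\Psi(w) = P_1P_2 = P_2P_1$ and $\Psi(w') = P_2Q_1 + P_1Q_2 + iP_1P_2$. With $P_X := (1+X^2)^{-1}$ and $P_Y := (1+Y^2)^{-1}$ we get
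\[
\begin{split}
f\Psi(w')R & \simeq fP_YP_X \cdot XR_g + fP_XP_Y \cdot YR_g + ifP_XP_Y \cdot R_g \\
& \simeq fP_1P_2 \cdot (XR_g + YR_g + iR_g) = fP_1P_2 \, .
\end{split}
\]
The uniform bound is used in the second step. Thus $\Psi(w')R = \Psi(w) = \Psi(w')R^0$ in $\fQ$. Now $w'^*w'$ is a nowhere vanishing scalar function, and hence a strictly positive element of $\sS \hot \sS$. It follows that
\[
\Psi(v)(R-R^0) = 0 \qquad \text{for all } v \in \sS \hot \sS \, .
\]

We apply this to the approximate unit $v_m := \varphi_m(x)\varphi_m(y)$, where $\varphi_m(x) := m^2(m^2+x^2)^{-1}$. Since $1-\varphi_m(x) = x(m^2+x^2)^{-1} \cdot x$, we have
\[
\big\|\big(1-\varphi_m(X)\varphi_m(Y)\big)R_g\big\| \leq \frac{\|XR_g\|+\|YR_g\|}{2m} \leq \frac{M_g}{2m} \, .
\]
Therefore
\[
\|R-R^0\|_f = \|(1-\Psi(v_m))(R-R^0)\|_f \leq \frac{M_g}{2m} + \|(1-v_m)(Z_0+i)^{-1}\| \, .
\]
The right hand side tends to zero as $m \to \infty$.
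\end{proof}

\subsection{Comparison with the Kasparov product}
We apply the existence theorem for the Kasparov product, \cite[Theorem 12]{Ska}, \cite[Theorem 18.4.3]{Bla}, to the Kasparov modules $(E_1,\chi(D_1))$ and $(E_2,\chi(D_2))$. It provides a Kasparov module $(E,F)$ which represents $[E_1,F_{D_1}] \hot_B [E_2,F_{D_2}]$, such that $F$ is a $\chi(D_2)$-connection and $a[F,\chi(S)]a^*$ is positive modulo $\bK(E)$ for all $a \in A$. After a locally compact perturbation, $F$ is a selfadjoint contraction. It then still has the positivity property, and it is a connection in our sense.

Let $e(t)$ be a norm-continuous even approximate unit for $\bK(E)$ which is quasi-central for $A$, and put
\[
F_\sharp(t) := (1-e(t))F(1-e(t)) \, .
\]
Each $F_\sharp(t)$ is a compact perturbation of $F$, and $[F_\sharp,a] \simeq (1-e)[F,a](1-e) \simeq 0$ for all $a \in A$. So $F_\sharp$ is admissible, and $[F_\sharp]$ is the Kasparov product.

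\begin{prop}\label{p:product}
The asymptotic resolvents $R^0$ and $\Res(F_\sharp)$ are homotopic.
\end{prop}
\begin{proof}
Put $F_{12} := F_1 + c_1F_2 \in \fQ$. By Equation \eqref{eq:commute} this element is odd and selfadjoint, and $1-F_{12}^2 = (c_1c_2)^2$ is a positive element of $\fK$. Since $1+Z_1^2 = (1+x^2)(1+y^2)$, we have
\[
R^1 = Q_1c_2 + P_1Q_2 - iP_1P_2 = \Res(F_{12}) \, .
\]
Hence $R^0$ is homotopic to $\Res(F_{12})$.

We claim that $[F_\sharp,F_{12}] \geq 0$ in $\fQ/\fK$. The family $u(F_1-\chi(S))u$ takes values in $\sJ$ by Corollary \ref{c:scale}. By \eqref{eq:conn}, the selfadjoint family $u[F_\sharp,F_1]u$ therefore agrees with $u[F,\chi(S)]u$ modulo $\bK(E)$ for each $t$. So its negative part has compact values, and $[F_\sharp,F_1] \geq 0$ in $\fQ/\fK$. Next, $F_\sharp(t)$ and $F_2(t)$ are connections, and $uc_1u$ takes values in $\sJ$. By \eqref{eq:conn} we have $c_1F_2 = c_1F_\sharp = F_\sharp c_1$ in $\fQ/\fK$. Thus $[F_\sharp,c_1F_2] = 2c_1 \geq 0$ in $\fQ/\fK$, and the claim follows.

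For $\vartheta \in [0,\pi/2]$ put $G_\vartheta := \cos(\vartheta)F_{12} + \sin(\vartheta)F_\sharp$. By the claim, $G_\vartheta^2 \geq 1$ in $\fQ/\fK$. Let $\psi(x) := \max\{-1,\min\{x,1\}\}$. Then $\psi(G_\vartheta)$ is an odd selfadjoint contraction with $1-\psi(G_\vartheta)^2 \in \fK$, and $\Res(\psi(G_\vartheta))$ is a norm-continuous path from $\Res(F_{12})$ to $\Res(F_\sharp)$.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{Sharpness}\label{s:sharp}
In all of our examples $A = B = C = E_2 = \C$, $D_2 = 0$ and $\Lambda = \{1\}$, so that $\eta = \zeta$ in \eqref{eq:angle}. Then $E = E_1$ is a graded Hilbert space $H_+ \oplus H_-$, and $D$ and $S = D_1$ are odd selfadjoint operators with compact resolvents. They are determined by their components $D_+$ and $S_+$ from $H_+$ to $H_-$. The connection condition holds with $\sE_1 = \Dom(D)$, and the conclusion of Theorem \ref{t:main} reads $\ind(D_+) = \ind(S_+)$. We let $\{e_n\}$ be the standard basis of $\ell^2(\mathbb{N}_0)$.

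\begin{prop}
Theorem \ref{t:main} becomes false if $\nu_x = 2$ is allowed. For each $\varepsilon \in (0,1]$ it also becomes false if the right hand side of \eqref{eq:angle} is replaced by $-\kappa_x\|\zeta\|^{1-\varepsilon}(\|\zeta\|+\|D\eta\|)^{1+\varepsilon}$.
\end{prop}
\begin{proof}
Let $H_\pm = \ell^2(\mathbb{N}_0)$, $D_+e_n = (n+1)e_{n+1}$ and $S_+e_n = (n+1)^\varepsilon e_n$. Then (D1) holds, while $\ind(D_+) = -1$ and $\ind(S_+) = 0$. By the inequalities of Cauchy--Schwarz and H\"older,
\[
2\re\inn{S\eta,D\eta} \geq -2\|S\eta\|\,\|D\eta\| \geq -2\|\eta\|^{1-\varepsilon}\big(\|\eta\|+\|D\eta\|\big)^{1+\varepsilon} \, . \qedhere
\]
\end{proof}

\begin{prop}
Theorem \ref{t:main} becomes false, even for $\nu_x = 0$, if the domain condition is replaced by the requirement that $\sW$ is a core for both $D$ and $S$.
\end{prop}
\begin{proof}
Let $b_k := 2^{2^k}$, so that $b_kb_{k+1} \leq b_{k+2}$. On $H_\pm = \ell^2(\mathbb{N}_0)$ put $D_+e_n = b_{2n}e_n$ and $S_+e_n = b_{2n+1}e_{n+1}$. The finitely supported vectors form a common core, $\ind(D_+) = 0$ and $\ind(S_+) = -1$. For $\eta = (p,q) \in \sW$ we have
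\[
\begin{split}
|\inn{S\eta,D\eta}| & \leq \sum_n b_{2n+1}b_{2n+2}|p_n|\,|p_{n+1}| + \sum_n b_{2n}b_{2n+1}|q_n|\,|q_{n+1}| \\
& \leq \sum_n |p_n| \cdot b_{2n+3}|p_{n+1}| + \sum_n |q_n| \cdot b_{2n+2}|q_{n+1}| \\
& \leq \|\eta\|\big(\|S\eta\|+\|D\eta\|\big) \, .
\end{split}
\]
So \eqref{eq:angle} holds with $\nu_1 = 0$ and $\kappa_1 = 2$.
\end{proof}

The last example shows that Theorem \ref{t:main} is strictly more general than the criteria in Remark \ref{r:compare}. It also shows that the theorem cannot be proved by checking the conditions of Connes and Skandalis for the bounded transforms, even in the form $[F_D,F_S] \geq -\nu$ modulo compact operators with some $\nu<2$.

\begin{prop}
There are operators $D$ and $S$ with the same domain which satisfy the hypotheses of Theorem \ref{t:main}, such that \eqref{eq:angle} cannot hold with $\nu_1 = 0$ and such that $-2$ lies in the essential spectrum of $[F_D,F_S]$.
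\end{prop}
\begin{proof}
Consider the matrices
\[
d := \begin{pmatrix} 2 & -i \\ i & 2 \end{pmatrix} , \qquad
p := \begin{pmatrix} 2 & 1 \\ 1 & 2 \end{pmatrix} , \qquad
U := \begin{pmatrix} -1 & 0 \\ 0 & 1 \end{pmatrix} .
\]
Both $d$ and $p$ are positive definite. Let $D_0$ and $S_0$ be the invertible odd selfadjoint operators on $\C^2 \oplus \C^2$ with components $d$ and $Up$. We have
\[
\det(d+\tau Up) = 3-3\tau^2+2i\tau \neq 0 \qquad \text{for all } \tau \in \R \, .
\]
So for $v \neq 0$ the vector $D_0v$ is never a real multiple of $S_0v$. By compactness of the unit sphere there is a $\nu \in [0,2)$ such that $2\re\inn{S_0v,D_0v} \geq -\nu\|S_0v\|\,\|D_0v\|$ for all $v$.

Put $D := \bigoplus_{n \geq 1}nD_0$ and $S := \bigoplus_{n \geq 1}nS_0$. These operators have compact resolvents and the same domain. Summing over $n$ and using the Cauchy--Schwarz inequality, we get \eqref{eq:angle} with $\nu_1 = \nu$ and $\kappa_1 = 0$. For the first basis vector $\eta$ of the $n$-th summand we have $2\re\inn{S\eta,D\eta} = -8n^2$ and $\|S\eta\| = \|D\eta\| = \sqrt5\,n$, which rules out $\nu_1 = 0$.

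Finally, the $n$-th summands of $F_D$ and $F_S$ converge to the odd selfadjoint unitaries with components $1$ and $U$. Hence the $n$-th summand of $[F_D,F_S]$ converges to $2U \oplus 2U$, which has the eigenvalue $-2$.
\end{proof}

\begin{thebibliography}{DWW18}

\bibitem[BJ83]{BJ} S. Baaj and P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem[BDT89]{BDT} P. Baum, R. G. Douglas and M. E. Taylor, \emph{Cycles and relative cycles in analytic $K$-homology}, J. Differential Geom. \textbf{30} (1989), 761--804.

\bibitem[Bla98]{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem[CH90]{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 101--106.

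\bibitem[CS84]{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

\bibitem[DWW18]{DWW} M. Dadarlat, R. Willett and J. Wu, \emph{Localization $C^*$-algebras and $K$-theoretic duality}, Ann. K-Theory \textbf{3} (2018), 615--630.

\bibitem[Dum02]{Dum} C. D. Dumitra\c{s}cu, \emph{On an intermediate bivariant theory for $C^*$-algebras, I}, arXiv:math/0211160.

\bibitem[Dun20]{vdD} K. van den Dungen, \emph{Localisations of half-closed modules and the unbounded Kasparov product}, arXiv:2006.10616.

\bibitem[HK01]{HK} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001), 23--74.

\bibitem[HR00]{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.

\bibitem[Hil10]{Hil} M. Hilsum, \emph{Bordism invariance in $KK$-theory}, Math. Scand. \textbf{107} (2010), 73--89.

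\bibitem[KL12]{KL} J. Kaad and M. Lesch, \emph{A local global principle for regular operators in Hilbert $C^*$-modules}, J. Funct. Anal. \textbf{262} (2012), 4540--4569.

\bibitem[KS17]{KS} J. Kaad and W. D. van Suijlekom, \emph{On a theorem of Kucerovsky for half-closed chains}, arXiv:1709.08996. Statement numbers refer to the version of September 2017.

\bibitem[Kas80]{Kas} G. G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 571--636.

\bibitem[Kuc97]{Kuc} D. Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory \textbf{11} (1997), 17--34.

\bibitem[Lan95]{Lan} E. C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Series 210, Cambridge University Press, 1995.

\bibitem[LM18]{LM} M. Lesch and B. Mesland, \emph{Sums of regular selfadjoint operators in Hilbert-$C^*$-modules}, arXiv:1803.08295.

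\bibitem[Ska84]{Ska} G. Skandalis, \emph{Some remarks on Kasparov theory}, J. Funct. Anal. \textbf{56} (1984), 337--347.

\end{thebibliography}

\end{document}
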